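\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{mainresult}{Main result}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A constant number of antipodes for constant-dimension median graphs, and linear-time eccentricities for constant-width partial cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a tree, two vertices suffice to provide every vertex with a farthest vertex. We prove that in a median graph of dimension $d$, $\binom{2d}{d}<4^d$ vertices suffice, whatever the size of the graph and the weights of its vertices. The reason is that its distances are, up to normalization, the degrees of $2d\times 2d$ determinants. It follows that a center is found with fewer than $2\cdot 4^d$ breadth-first searches, and that the Helly number of balls and the dimension of the tight span are less than $4^d$.

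The result holds for all partial cubes of \emph{width} at most $d$, a parameter which equals the dimension on median graphs. For this family, $\binom{2d}{d}$ is optimal. Moreover, a contraction-closed class of partial cubes admits such a bound if and only if its width is bounded. We deduce a deterministic algorithm which, given the $\Theta$-classes, computes all weighted eccentricities of a partial cube of constant width in time $O(n)$.
\end{abstract}

\section{Introduction}

The eccentricity of a vertex is its distance to a farthest vertex. The largest eccentricity is the diameter and the smallest one is the radius. Under the Strong Exponential Time Hypothesis, the diameter of sparse graphs cannot be computed in truly subquadratic time~\cite{RV}. One would therefore like to understand which metric properties make these problems easy.

For trees, the explanation is classical. Every vertex has a farthest vertex among the two ends of a longest path, and two \emph{breadth-first searches} (BFS) find these ends~\cite{Ha}. Trees are the median graphs of dimension $1$. Following a question of B\'en\'eteau \emph{et al.}~\cite{BCCV}, Berg\'e and Habib~\cite{BH} computed all eccentricities of median graphs of dimension $d$ in time $2^{O(d\log d)}n$. They showed that the heuristics 2-\textsc{sweep} and 4-\textsc{sweep} already fail for $d=2$, and their algorithm propagates labels over all hypercubes instead. Berg\'e, Ducoffe and Habib then obtained the running times $2^{O(d)}n$~\cite{BDH1} and $O(n\log^4 n)$~\cite{BDH2}.

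These algorithms rely on the convexity of the boundaries of $\Theta$-classes. The authors of~\cite{BDH2} ask for extensions to larger families such as \emph{partial cubes}, the isometric subgraphs of hypercubes, and point to this property as the obstacle. Ducoffe~\cite{Du} obtained almost-linear time for subsets of a Cartesian product of a constant number of trees. However, even median graphs of dimension $2$ may need arbitrarily many tree factors~\cite{BV}.

We show that the classical explanation for trees remains valid in every dimension, and that it does not depend on convex boundaries. Following Dragan, Ducoffe, Habib and Viennot~\cite{DDHV}, we call \emph{antipode} of a vertex its farthest vertex, ties being broken by a fixed ranking. These authors observed that real-world graphs have very few antipodes. The \emph{width} of a partial cube with basepoint $v_0$ is the largest number of pairwise crossing $\Theta$-classes which all separate $v_0$ from the same vertex. Median graphs of dimension $d$ have width $d$, and their isometric subgraphs have width at most $d$.

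\begin{mainresult}
Let $G$ be a partial cube with $n$ vertices and width at most $d$, for instance a median graph of dimension $d$, with arbitrary additive vertex weights.
\begin{enumerate}
\item[(i)] $G$ has at most $\binom{2d}{d}$ antipodes. For each $d$, this bound is attained by an unweighted partial cube of width $d$.
\item[(ii)] Given the $\Theta$-classes, all weighted eccentricities of $G$ can be computed deterministically in time $2^{O(d^3)}n$. Without the $\Theta$-classes, time $2^{O(d^3)}n\log n$ suffices.
\end{enumerate}
\end{mainresult}

To our knowledge, no bound on the number of antipodes in terms of $d$ alone was known for median graphs, and no quasilinear algorithm was known for partial cubes of bounded width. Statement (i) has a converse for classes closed under contraction (Theorem~\ref{th:converse}). It also applies to every subspace of a median metric space of rank $d$, and bounds both the Helly number of its balls and the dimension of its tight span. We do not settle whether time $O(|E|)$ is possible for median graphs of unbounded dimension. The gain in (ii) lies in the class of graphs covered, not in the running time on median graphs.

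Our main tool is a determinantal formula for distances (Theorem~\ref{th:det}). It extends the description of tree metrics by $2\times2$ determinants~\cite{SS}. When no two $\Theta$-classes are nested, (i) is essentially the skew version of Bollob\'as' set-pairs theorem~\cite{Bo,Fr}. That theorem is proved by Lov\'asz' exterior algebra method~\cite{Lo}, which also underlies representative families~\cite{FLPS}. It concerns sets of \emph{size} $d$, whereas we must handle arbitrarily large sets of \emph{width} $d$. We do so by counting disjoint chains with determinants, an idea close to Gansner's work on generic nilpotent matrices~\cite{Ga}.

Section~\ref{sec:prelim} encodes vertices as ideals of a poset. Section~\ref{sec:antipodes} proves (i), its converse and its consequences. Section~\ref{sec:algo} proves (ii), and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

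Throughout the paper, $d\ge1$ and $r=\binom{2d}{d}$. We write $[k]=\{1,\dots,k\}$.

\subsection{Distances and antipodes}

Graphs $G=(V,E)$ are finite and connected, with $n$ vertices and $m$ edges. Given weights $\omega:V\to\mathbb R$, we set
\[
\ecc(u)=\max_{v\in V}\big(\dist(u,v)+\omega(v)\big).
\]
The usual eccentricity corresponds to $\omega=0$. Additions and comparisons of weights take unit time. We fix a linear order on $V$, called the \emph{ranking}.

\begin{definition}[Antipodes~\cite{DDHV}]
The antipode of $u$ is the highest-ranked vertex $v$ which attains $\ecc(u)$. An antipode of $G$ is the antipode of some vertex.
\end{definition}

\subsection{Partial cubes and their width}

We recall standard facts, see~\cite{Ov}. The edges of a partial cube which flip a given coordinate form a \emph{$\Theta$-class}. Deleting a class leaves two convex sets, its \emph{halfspaces}. A shortest $(u,v)$-path has one edge in each class separating $u$ from $v$, and no other edge. Distinct classes define distinct bipartitions. Two classes \emph{cross} if the four intersections of their halfspaces are nonempty. \emph{Contracting} a class means contracting all of its edges. This deletes a coordinate and produces a partial cube.

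Fix a basepoint $v_0$. For a class $a$, let $H_a$ be its halfspace which avoids $v_0$. We order the classes by
\[
a\prec b \iff H_b\subsetneq H_a .
\]
The \emph{signature} of $v$ is $\sigma(v)=\{a: v\in H_a\}$. It is an \emph{ideal} of this poset, that is, a downward closed set, and
\begin{equation}\label{eq:dist}
\dist(u,v)=|\sigma(u)\sd\sigma(v)|.
\end{equation}
The width of a subset of a poset is the size of its largest antichain. By Dilworth's theorem~\cite{Di}, a subset of width at most $d$ can be partitioned into $d$ chains, some of which may be empty.

\begin{definition}[Width]
The width of $(G,v_0)$ is the largest width of a signature $\sigma(v)$.
\end{definition}

Two classes of $\sigma(v)$ are incomparable if and only if they cross, since $v_0$ and $v$ already witness two of the four intersections. In a median graph, $k$ pairwise crossing classes are the classes of a $k$-dimensional hypercube (see~\cite[Section~2.3]{BH}). Conversely, the classes of a hypercube pairwise cross, and they all belong to the signature of its vertex farthest from $v_0$. Hence the width of a median graph is its dimension.

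Classes which cross in an isometric subgraph also cross in the ambient graph. So isometric subgraphs of median graphs of dimension $d$ have width at most $d$. The family is larger than this. Let $D_{N,d}$ be the subgraph of the hypercube induced by the subsets of $[N]$ of size at most $d$, where $N\ge d$. It is a partial cube of width $d$ for $v_0=\emptyset$. If $d\ge2$, all its classes cross, so any median graph containing it isometrically has at least $2^N$ vertices.

\begin{lemma}[Number of edges]\label{le:edges}
A partial cube of width at most $d$ satisfies $m\le dn$.
\end{lemma}
\begin{proof}
If $uv$ is an edge with $\sigma(u)=\sigma(v)\setminus\{a\}$, then $a$ is maximal in $\sigma(v)$. There are at most $d$ such classes for each $v$, and $v$ and $a$ determine $u$.
\end{proof}

\section{A constant number of antipodes for width $d=O(1)$}\label{sec:antipodes}

The algorithm of Section~\ref{sec:algo} needs antipodes of ideals which are not signatures, so we work with an arbitrary finite poset $P$. Each $a\in P$ has a length $\lambda(a)>0$, and $\lambda(X)$ denotes the total length of $X\subseteq P$. For partial cubes, all lengths are $1$. Let $\mathcal I$ be the set of \emph{all} ideals of $P$ of width at most $d$.

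\subsection{Distances as degrees of determinants}

We use the following classical identity.

\begin{lemma}[Disjoint paths~\cite{Li,GV}]\label{le:lgv}
Consider a finite acyclic digraph with arc weights in a commutative ring, sources $s_1,\dots,s_k$ and sinks $t_1,\dots,t_k$. The weight of a path, or of a system of paths, is the product of the weights of its arcs. Let $W_{j,i}$ be the total weight of the paths from $s_i$ to $t_j$. Then $\det W$ is the sum of the signed weights of all systems of $k$ vertex-disjoint paths from the sources to the sinks. The sign of a system is that of the permutation it induces.
\end{lemma}

\begin{theorem}[Determinantal formula]\label{th:det}
There are real $2d\times d$ matrices $A_I(x)$ and $B_I(x)$, for $I\in\mathcal I$ and $x>0$, and nonzero constants $c_{I,J}$, such that for all $I,J\in\mathcal I$,
\[
\det\big[A_I(x)\mid B_J(x)\big]=\big(c_{I,J}+o(1)\big)\,x^{\lambda(I\cup J)}\qquad\text{as } x\to\infty .
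\]
\end{theorem}
\begin{proof}
We build an acyclic digraph. Its nodes are the elements of $P$, $2d$ sinks and, for each $I\in\mathcal I$, $d$ \emph{left} sources and $d$ \emph{right} sources. There is an arc
\begin{itemize}
\item from each source of $I$ to each element of $I$,
\item from $b$ to $a$ whenever $a\prec b$,
\item from each source and each element of $P$ to each sink.
\end{itemize}
Each arc $e$ receives its own indeterminate $z_e$. Its weight is $z_ex^{\lambda(a)}$ if it enters $a\in P$, and $z_e$ if it enters a sink. Let $A_I(x)$, resp.\ $B_I(x)$, be the matrix of total path weights from the left, resp.\ right, sources of $I$ to the sinks. Rows are indexed by sinks.

Fix $I,J\in\mathcal I$ and apply Lemma~\ref{le:lgv} to the left sources of $I$ and the right sources of $J$. A system of disjoint paths with arc set $F$, which visits the set $X\subseteq P$, contributes
\[
\pm\, x^{\lambda(X)}\prod_{e\in F}z_e
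\]
to the determinant. Paths move downwards in $P$, and $I$ and $J$ are ideals. Therefore $X\subseteq I\cup J$.

Some system has $X=I\cup J$. Indeed, partition $I$ into $d$ chains and $J\setminus I$ into $d$ chains. Give each chain of $I$ its own left source of $I$, each chain of $J\setminus I$ its own right source of $J$, and each of the $2d$ chains its own sink. Traverse each chain from top to bottom, using a direct arc from source to sink if the chain is empty.

Distinct systems have distinct arc sets, hence distinct monomials in the $z_e$. So the coefficient of $x^{\lambda(I\cup J)}$ is a nonzero polynomial in the $z_e$, and all other terms have a smaller exponent of $x$. There are finitely many pairs $(I,J)$, so we can give the $z_e$ real values at which none of these polynomials vanishes.
\end{proof}

In the terminology of~\cite{DSS}, the next statement says that the distance matrix of $\mathcal I$ has \emph{tropical rank} at most $r$.

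\begin{theorem}[Tropical rank]\label{th:rank}
Let $I_1,\dots,I_k,J_1,\dots,J_k\in\mathcal I$. If exactly one permutation $\pi$ of $[k]$ maximizes $\sum_{i}\lambda(I_i\sd J_{\pi(i)})$, then $k\le r$.
\end{theorem}
\begin{proof}
Define a $k\times k$ matrix by
\[
M_{i,j}(x)=x^{-\lambda(I_i)-\lambda(J_j)}\det\big[A_{I_i}(x^2)\mid B_{J_j}(x^2)\big].
\]
Laplace expansion along the first $d$ columns writes $M_{i,j}(x)$ as a sum of $\binom{2d}{d}$ terms, each of which is a function of $(i,x)$ times a function of $(j,x)$. Hence $M(x)$ has rank at most $r$ for every $x>0$.

Since $2\lambda(I\cup J)-\lambda(I)-\lambda(J)=\lambda(I\sd J)$, Theorem~\ref{th:det} gives
\[
M_{i,j}(x)=\big(c_{I_i,J_j}+o(1)\big)\,x^{\lambda(I_i\sd J_j)}.
\]
In the expansion of $\det M(x)$ over permutations, the term of $\pi$ thus dominates all others as $x\to\infty$. So $M(x)$ is nonsingular for large $x$, and $k\le r$.
\end{proof}

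\subsection{Counting antipodes}

Let $V$ be a finite nonempty ranked set, in which each $v$ has an ideal $\sigma(v)\in\mathcal I$ and a weight $\omega(v)$. The \emph{antipode of an ideal} $I\in\mathcal I$ is the highest-ranked $v\in V$ which maximizes
\[
f(I,v)=\lambda(I\sd\sigma(v))+\omega(v).
\]

\begin{theorem}[Number of antipodes]\label{th:antipodes}
At most $r$ elements of $V$ are antipodes of ideals of $\mathcal I$.
\end{theorem}
\begin{proof}
Let $y_1,\dots,y_k$ be these elements, by decreasing rank, and let $I_i$ be an ideal with antipode $y_i$. Then $f(I_i,y_j)\le f(I_i,y_i)$ for all $j$. The inequality is strict if $j<i$, because $y_j$ would win a tie.

Every permutation $\pi$ other than the identity satisfies $\pi(i)<i$ for some $i$. So the identity is the only maximizer of $\sum_i f(I_i,y_{\pi(i)})$. The weights contribute the same amount to all these sums. Theorem~\ref{th:rank}, with $J_j=\sigma(y_j)$, gives $k\le r$.
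\end{proof}

By Equation~\eqref{eq:dist}, a partial cube of width at most $d$ has at most $r$ antipodes. In the unweighted graph $D_{2d,d}$, each set of size $d$ is the only vertex at distance $2d$ from its complement. This graph therefore has $r$ antipodes, which completes the proof of statement (i). Among median graphs, the hypercube of dimension $d$ has $2^d$ antipodes, so the exponential dependence is also necessary there.

We now show that the width is the right parameter.

\begin{theorem}[Converse]\label{th:converse}
Let $\mathcal G$ be a class of partial cubes closed under contraction of $\Theta$-classes. The following are equivalent:
\begin{enumerate}
\item[(a)] the number of antipodes is bounded over all graphs of $\mathcal G$, all weights and all rankings;
\item[(b)] the width is bounded over all graphs of $\mathcal G$ and all basepoints.
\end{enumerate}
\end{theorem}
\begin{proof}
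Theorem~\ref{th:antipodes} gives (b)$\Rightarrow$(a). Suppose that (b) fails and fix $t\ge3$. For $N$ as large as we wish, some signature $\sigma(y)$ contains an antichain $a_1,\dots,a_N$. We index it in the order of a shortest $(v_0,y)$-path. For $i<l$, choose a vertex $u_{i,l}\in H_{a_l}\setminus H_{a_i}$. Color each triple $i<k<l$ according to whether $a_k\in\sigma(u_{i,l})$.

By Ramsey's theorem, there are $t$ indices whose triples all have the same color. Contract all other classes of the graph and rename these indices $1,\dots,t$. Vertices are now subsets of $[t]$, and the sets $\emptyset,[1],\dots,[t]$ are vertices.

Assume first that $k\notin u_{i,l}$ for all $i<k<l$. Then the least element of $u_{1,l}$ is $l$. For $0\le k\le t$, give $[k]$ the weight $-k$, and rank these vertices by increasing $k$. Give all other vertices the weight $-3t$, so that they are never antipodes. We have
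\[
\dist(u,[k])+\omega([k])=|u|-2\,|u\cap[k]| .
\]
So the antipode of $u_{1,l}$ is $[l-1]$ for $2\le l\le t$, and there are at least $t-1$ antipodes.

Otherwise, the largest element missing from $u_{i,t}$ is $i$, for each $i<t$. The isometry $u\mapsto\{t+1-k: k\in[t]\setminus u\}$ permutes the sets $[k]$ and sends $u_{i,t}$ to a set with least element $t+1-i$. The previous argument then applies. As $t$ is arbitrary, (a) fails.
\end{proof}

\subsection{Centers, balls and tight spans}

We say that a metric space has \emph{width at most $d$} if each of its finite subsets is isometric to a family of ideals of width at most $d$, with the distance $\lambda(I\sd J)$. This covers the subspaces of median metric spaces of rank $d$, such as $d$-dimensional CAT(0) cube complexes with the $\ell_1$ metric. Indeed, a finite subset of such a space lies in a median graph of dimension at most $d$ whose $\Theta$-classes have positive lengths~\cite{Bow}.

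Our first corollary bounds the cost of the antipode-based radius computation of~\cite{DDHV}. This procedure needs neither an embedding nor the value of $d$.

\begin{corollary}[Radius]\label{co:radius}
If the metric of a graph with positive edge lengths has width at most $d$, then its radius and a center can be found with at most $2r+1$ single-source distance computations.
\end{corollary}
\begin{proof}
Start with $S=\emptyset$ and maintain $\ell(u)=\max_{s\in S}\dist(u,s)$, where $\max\emptyset=-\infty$. Pick $u$ minimizing $\ell$ and find its antipode $y$ with one search. If $y\in S$, then $\ecc(u)=\ell(u)\le\ell(v)\le\ecc(v)$ for all $v$, so $u$ is a center. Otherwise, add $y$ to $S$, update $\ell$ with a search from $y$, and repeat. By Theorem~\ref{th:antipodes}, there are at most $r$ additions.
\end{proof}

\begin{corollary}[Balls]
In a finite metric space of width at most $d$, the intersection of a family of closed balls is the intersection of at most $r$ of them. In particular, the Helly number of balls is at most $r$.
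\end{corollary}
\begin{proof}
Give the center of each ball a weight equal to minus its radius. A point lies in all the balls if and only if it lies in the ball of its antipode. We keep the balls of the at most $r$ antipodes.
\end{proof}

The \emph{combinatorial dimension} of a metric space is the supremum of the dimensions of the tight spans of its finite subsets. Dress~\cite{Dr} (see also~\cite{DL}) proved that it is at most $k\ge1$ if and only if the following holds. For every set $Z$ of $2k+2$ points and every fixed-point-free involution $\iota$ of $Z$, some fixed-point-free permutation $\pi\ne\iota$ satisfies
\begin{equation}\label{eq:dress}
\sum_{z\in Z}\dist(z,\pi(z))\ \ge\ \sum_{z\in Z}\dist(z,\iota(z)).
\end{equation}

\begin{corollary}[Tight spans]
A metric space of width at most $d$ has combinatorial dimension at most $r/2$.
\end{corollary}
\begin{proof}
The integer $r$ is even. Let $|Z|=r+2$. By Theorem~\ref{th:rank}, some permutation $\pi\neq\iota$ satisfies~\eqref{eq:dress}. It is not the identity, as the right-hand side is positive. If $\pi$ has fixed points, insert them one by one into a nontrivial cycle of $\pi$. By the triangle inequality, the left-hand side does not decrease. The result has no fixed point and has a cycle of length at least $3$, so it differs from $\iota$.
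\end{proof}

\section{Computing all eccentricities in linear time for width $d=O(1)$}\label{sec:algo}

Let $(G,v_0)$ be a partial cube of width at most $d$. Once the antipodes are known, $r$ searches give all eccentricities. The difficulty is to find them and to certify that none is missing. We first give a stopping rule (Section~\ref{subsec:stop}), then coordinates in which it can be tested (Section~\ref{subsec:coord}), and finally the algorithm (Section~\ref{subsec:algo}).

\subsection{Traces}\label{subsec:stop}

\begin{definition}[Trace $g_S(u)$]
For $S\subseteq V$, let $C_S=\bigcup_{s\in S}\sigma(s)$. The trace of a vertex $u$ on $S$ is $g_S(u)=\sigma(u)\cap C_S$, and its height is $h_S(u)=|\sigma(u)\setminus C_S|$.
\end{definition}

In a median graph, $g_S(u)$ is the signature of the gate of $u$ in the convex hull of $S\cup\{v_0\}$. In a partial cube, it may not be the signature of any vertex. Still, it is an ideal of width at most $d$, so Theorem~\ref{th:antipodes} applies to it.

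\begin{lemma}[Stopping rule]\label{le:stop}
If the antipode $y$ of $g_S(u)$ belongs to $S$, then $\ecc(u)=h_S(u)+f(g_S(u),y)$.
\end{lemma}
\begin{proof}
For every vertex $v$, the triangle inequality gives
\[
\dist(u,v)+\omega(v)\ \le\ h_S(u)+f(g_S(u),v)\ \le\ h_S(u)+f(g_S(u),y).
\]
Both inequalities are tight for $v=y$, because $\sigma(y)\subseteq C_S$.
\end{proof}

The set $S$ may have up to $r$ elements, but each trace depends on only $d$ of them.

\begin{lemma}[Small subsets]\label{le:small}
Let $u\in V$. If $T$ minimizes $h_T(u)$ among the subsets of $S$ of size at most $d$, then $g_T(u)=g_S(u)$.
\end{lemma}
\begin{proof}
For all $T\subseteq S$, we have $g_T(u)\subseteq g_S(u)$ and $h_T(u)=|\sigma(u)|-|g_T(u)|$. So it suffices to find one $T$ of size at most $d$ with $g_T(u)=g_S(u)$. The ideal $g_S(u)$ has at most $d$ maximal elements. For each of them, put in $T$ a vertex of $S$ whose signature contains it. The ideal $g_T(u)$ then contains all maximal elements of $g_S(u)$.
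\end{proof}

\subsection{Chain coordinates}\label{subsec:coord}

We assume for now that the edges of each $\Theta$-class are given.

\begin{lemma}[Coordinates]\label{le:coord}
Let $T\subseteq V$ with $|T|\le d$. In time $O(d^3m)$, we can partition $C_T$ into chains $K_1,\dots,K_q$, where $q\le d\binom{d+1}{2}$, and compute $p_j(v)=|\sigma(v)\cap K_j|$ for all $j$ and $v$.
\end{lemma}
\begin{proof}
We treat the vertices $s\in T$ in turn. We scan the classes of a shortest $(v_0,s)$-path in order, skipping those already placed. We partition them into at most $\binom{d+1}{2}$ new chains in time $O(d^2m)$.

\textit{Comparing classes.} For distinct classes $a$ and $b$, we claim that $a\prec b$ if and only if all edges of $b$ have both ends in $H_a$. If $a\prec b$, an edge of $b$ has one end in $H_b\subseteq H_a$. Its other end is also in $H_a$, since the edge does not belong to $a$. Conversely, if some $v$ lies in $H_b\setminus H_a$, then a shortest $(v_0,v)$-path avoids $H_a$ and contains an edge of $b$. This proves the claim. It also shows that a scanned class is never below a class scanned earlier on the same path.

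\textit{Building chains.} We use the on-line chain partition of Felsner~\cite{Fe}, in the form given by Agarwal and Garg~\cite{AG}. The chains are stored in groups $\mathcal Q_1,\dots,\mathcal Q_d$, initially empty. The invariant is that $|\mathcal Q_i|\le i$ and that the top classes of the chains of $\mathcal Q_i$ form an antichain.

When a class $b$ is scanned, let $i$ be the least index such that $|\mathcal Q_i|<i$ or some top of $\mathcal Q_i$ is below $b$. This index exists, since otherwise $b$ and the tops of $\mathcal Q_d$ would form an antichain of size $d+1$ in $\sigma(s)$. If some chain $K\in\mathcal Q_i$ has its top below $b$, append $b$ to $K$. Otherwise, create a chain $K=\{b\}$. If $i=1$, set $\mathcal Q_1=\{K\}$. If $i>1$, replace
\[
(\mathcal Q_{i-1},\mathcal Q_i)\quad\text{by}\quad(\mathcal Q_i\setminus\{K\},\ \mathcal Q_{i-1}\cup\{K\}).
\]
The size bounds are preserved. So are the antichains, because $b$ is incomparable with the tops of the former $\mathcal Q_{i-1}$, by minimality of $i$.

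\textit{Running time.} For each chain with top $a$, we keep a mark on the vertices of $H_a$. By the claim, comparing $b$ with all tops costs $O(d^2)$ per edge of $b$, hence $O(d^2m)$ in total.

Suppose that $b$ is appended to a chain with $k$ classes and top $a$. For a new chain, take $k=0$ and read $V$ for $H_a$. The set $H_a\setminus H_b$ is convex, hence connected. For each edge of $b$, it contains the end closer to $v_0$. We list this set by a search from such an end, which visits only marked vertices and uses no edge of $b$. We unmark its vertices and give them the coordinate $k$. When the scan ends, the vertices still marked receive the length of the chain as their coordinate. Each vertex is unmarked at most once per chain, so this costs $O(m)$ per chain.
\end{proof}

We can now use the standard method for farthest points in $\ell_1$~\cite{GBT}.

\begin{lemma}[Antipodes of traces]\label{le:traces}
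Let $T\subseteq V$ with $|T|\le d$. In time $2^{O(d^3)}n$, we can compute, for all $u\in V$, the height $h_T(u)$, the antipode $y$ of $g_T(u)$ and the value $f(g_T(u),y)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:coord} and let $p(v)=(p_1(v),\dots,p_q(v))$. Then $h_T(v)=\dist(v_0,v)-\sum_jp_j(v)$. An ideal meets each chain in an initial segment, so
\[
f(g_T(u),v)=\omega(v)+h_T(v)+\sum_{j=1}^q|p_j(v)-p_j(u)|
=\max_{\varepsilon\in\{-1,1\}^q}\big(L_\varepsilon(v)-\varepsilon\cdot p(u)\big),
\]
where $L_\varepsilon(v)=\omega(v)+h_T(v)+\varepsilon\cdot p(v)$. For each $\varepsilon$, compute the highest-ranked maximizer $y_\varepsilon$ of $L_\varepsilon$.

Let $y$ be the antipode of $g_T(u)$, and let $\varepsilon$ attain the maximum above for $v=y$. Then
\[
f(g_T(u),y_\varepsilon)\ \ge\ L_\varepsilon(y_\varepsilon)-\varepsilon\cdot p(u)\ \ge\ L_\varepsilon(y)-\varepsilon\cdot p(u)\ =\ f(g_T(u),y).
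\]
Equality holds throughout, so both $y$ and $y_\varepsilon$ maximize both $f(g_T(u),\cdot)$ and $L_\varepsilon$. The ranking forces $y=y_\varepsilon$. It thus suffices to evaluate $2^q$ candidates for each $u$. The total time is $O(d^3m+(q+1)2^qn)$, which is $2^{O(d^3)}n$ by Lemma~\ref{le:edges}.
\end{proof}

\subsection{The algorithm}\label{subsec:algo}

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{partial cube $(G,v_0)$ of width at most $d$, its $\Theta$-classes, weights $\omega$}
\KwOut{$\ecc(u)$ for all $u\in V$}
$S\leftarrow\emptyset$\;
\While{true}{
  \lForEach{$T\subseteq S$ with $|T|\le d$}{apply Lemma~\ref{le:traces} to $T$}
  \ForEach{$u\in V$}{
    $T\leftarrow$ a subset of $S$ of size at most $d$ minimizing $h_T(u)$\;
    $y(u)\leftarrow$ antipode of $g_T(u)$\;
    $e(u)\leftarrow h_T(u)+f(g_T(u),y(u))$\;
  }
  \lIf{$y(u)\in S$ for all $u$}{\Return $e$}
  add to $S$ one vertex $y(u)\notin S$\;
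}
\caption{Computation of all eccentricities}\label{algo}
\end{algorithm}

\begin{theorem}\label{th:algo}
Algorithm~\ref{algo} computes all weighted eccentricities in time $2^{O(d^3)}n$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:small}, $y(u)$ is the antipode of $g_S(u)$ and $e(u)=h_S(u)+f(g_S(u),y(u))$. By Lemma~\ref{le:stop}, the output is correct.

Every vertex added to $S$ is the antipode of an ideal of width at most $d$, for the same poset, weights and ranking. By Theorem~\ref{th:antipodes}, we always have $|S|\le r$, so there are at most $r+1$ iterations. Each of them applies Lemma~\ref{le:traces} to at most $(r+1)^d=2^{O(d^2)}$ subsets.
\end{proof}

\textbf{When the $\Theta$-classes are not given.} Algorithm~\ref{algo} only uses the classes of $\sigma(s)$ for the at most $r$ vertices $s\in S$. The next lemma therefore completes the proof of statement (ii).

\begin{lemma}[Classes of a shortest path]
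Given a shortest path $\gamma$ of a partial cube, the edge sets of the classes which meet $\gamma$ can be computed in time $O(m\log n)$.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be the ends of $\gamma$. The class of an edge separates $x$ from $y$ if and only if $\dist(x,\cdot)-\dist(y,\cdot)$ takes different values at the two ends of this edge. So two BFS identify the edges whose class meets $\gamma$. Contract all other edges, keeping parallel edges and their original names. Up to parallel edges, the result is a partial cube in which $\gamma$ is still a shortest path.

If $\gamma$ has one edge, the remaining edges form its class. If it has more, we recurse in the contracted graph on each half of $\gamma$. At a given depth, the contracted graphs have disjoint edge sets, and each of them is passed to at most two calls. Each of the $O(\log n)$ levels thus costs $O(m)$.
\end{proof}

\textbf{Products of trees.} The algorithm also applies to point sets which do not form a graph. For constant $d$, this replaces the almost-linear bound of~\cite{Du} by a linear one.

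\begin{corollary}
Given $n$ points in the Cartesian product of $d$ trees with $N$ nodes in total, all their weighted eccentricities can be computed in time $2^{O(d^2)}(N+n)$.
\end{corollary}
\begin{proof}
Root the trees and order the edges of each tree by ancestry. The signature of a point is the union of its $d$ root paths. It is an ideal of width at most $d$, and Equation~\eqref{eq:dist} holds. For $|T|\le d$, the set $C_T$ splits into $q\le d^2$ subpaths of root paths. The coordinates along each of them are obtained by one traversal of a tree. This replaces Lemma~\ref{le:coord}, and the rest of the proof is unchanged.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The eccentricities of a median graph of dimension $d$, and more generally of a partial cube of width $d$, are determined by at most $\binom{2d}{d}$ vertices. This gives a structural explanation for the linear-time result of~\cite{BH} and extends it to graphs without convex boundaries.

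Three questions remain. First, the largest possible number of antipodes in a \emph{median} graph of dimension $d$ lies between $2^d$ and $\binom{2d}{d}$, and we do not know its value. Second, Corollary~\ref{co:radius} finds the radius with a constant number of searches and no other information, and it is natural to ask the same for the diameter. Third, the hypercube shows that the number of antipodes can be $n$ when the dimension is unbounded, so an $O(|E|)$ algorithm for all median graphs will need other ideas.

\end{document}
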